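\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Exotic elliptic surfaces without 1- and 3-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\begin{abstract}
For every simply connected elliptic surface $E(n)_{p,q}$, we construct a smooth $4$-manifold without $1$- and $3$-handles which has the same homeomorphism type and the same Seiberg-Witten invariant. We also prove that $E(n)_{p,q}$ itself needs neither $1$- nor $3$-handles when $\min\{p,q\}\le e^{c\sqrt n}$, where $c>0$ is an absolute constant. Finally we show that $E(1)_{10,11}$ needs no $1$-handles, which answers a question of Tange.
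\end{abstract}

\maketitle

\section{Introduction}
Problem 4.18 of Kirby's list \cite{Ki} asks whether simply connected closed smooth $4$-manifolds can be built without $1$-handles, or without both $1$- and $3$-handles. The elliptic surfaces $E(n)_{p,q}$ with coprime $p,q\ge 2$ have long served as test cases. Harer, Kas and Kirby \cite{HKK} conjectured that $E(1)_{2,3}$ needs a $1$-handle, and Gompf \cite{G} suggested that each of these surfaces needs a $1$- or $3$-handle. Yasui \cite{Y1} constructed a manifold without $1$- and $3$-handles which shares its homeomorphism type and Seiberg-Witten invariant with $E(1)_{2,3}$. For $E(1)_{2,5}$ he found such a manifold without $1$-handles.

Later work treated the elliptic surfaces themselves. Akbulut \cite{A} removed the $1$- and $3$-handles of $E(1)_{2,3}$, and Monden-Yabuguchi \cite{MY} those of $E(1)_{2,q}$ for all odd $q$ (see Lee-Yun \cite{LY} for related knot surgeries). The $1$-handles of $E(n)_{p,q}$ were removed for several pairs with $p,q\le 9$ by Yasui \cite{Y2} and, with restrictions on $n$, by Kusuda \cite{Ku}. Tange \cite{T} removed them when $\min\{p,q\}\le 4$, and when $n=1$ and $\min\{p,q\}\le 9$. He asked whether this can be done for $E(1)_{10,11}$ \cite[Question 1.5]{T}.

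In this article we first extend the theorem of \cite{Y1} to all $n$, $p$ and $q$.

\begin{theorem}\label{thm:model}
For every $n\ge 1$ and all coprime $p,q\ge 1$, there is a closed smooth $4$-manifold $X_{n,p,q}$ such that\\
{\normalfont (a)} $X_{n,p,q}$ is homeomorphic to $E(n)_{p,q}$;\\
{\normalfont (b)} the homeomorphism can be chosen to preserve the orientations and the Seiberg-Witten invariants;\\
{\normalfont (c)} $X_{n,p,q}$ has a handle decomposition
\[
X_{n,p,q}=\text{one $0$-handle}\cup\text{$(12n-2)$ $2$-handles}\cup\text{one $4$-handle}.
\]
\end{theorem}

Thus, for each triple $(n,p,q)$, either $E(n)_{p,q}$ needs neither $1$- nor $3$-handles, or it has an exotic copy with the same Seiberg-Witten invariant. Our second theorem shows that the first alternative holds in a range of multiplicities which grows faster than any power of $n$.

\begin{theorem}\label{thm:elliptic}
{\normalfont (1)} There is an absolute constant $C$ with the following property. Let $p>q\ge 2$ be coprime, and let $n\ge 1$ and $l\ge 0$ satisfy
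\[
n+l\ge C(\log q)^2 .
\]
Then $E(n)_{p,q}\# l\CPb$ has a handle decomposition without $1$- and $3$-handles. In particular this holds for $E(n)_{p,q}$ whenever $q\le e^{\sqrt{n/C}}$.\\
{\normalfont (2)} If $q=10$ or $12$ and $p\equiv\pm1\pmod q$, then $E(1)_{p,q}$ has a handle decomposition without $1$-handles. In particular this holds for $E(1)_{10,11}$.
\end{theorem}

We do not prove that every $E(n)_{p,q}$ can be built without $1$- and $3$-handles; see Section~\ref{sec:remarks}.

Theorem~\ref{thm:model} combines a handle decomposition for $3$-bridge knots with a realization theorem of Fujii \cite{Fu} and the knot surgery formula of Fintushel-Stern \cite{FS1}. In Theorem~\ref{thm:elliptic}, the difficulty is that the $2$-handle coming from one multiple fiber runs $q$ times along a section, so that its $q$ strands are twisted together. Tange \cite{T} unlinked up to four such strands by sliding them over chains of $(-2)$-spheres, and this is our starting point. Separating the strands one at a time would use at least a number of handles proportional to $q$. We separate whole bundles of strands instead, in $O(\log q)$ rounds. Each round ties knots in the bundles, and the main new step (Lemma~\ref{lem:merge}) keeps these knots simple enough for the next round. As in \cite{MY} and \cite{LY}, we remove $1$- and $3$-handles together by working from the two ends of the manifold with disjoint sets of $2$-handles.

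\section{Fiber sum}
In this section we describe the fiber sum with $E(n)$ in terms of handles. Corners are smoothed without comment. We use the following facts from Gompf-Stipsicz \cite[Sections 8.1--8.3]{GS}.
\begin{itemize}
\item A genus one Lefschetz fibration over $S^2$ with $12n$ vanishing cycles, all nonseparating, is $E(n)$. The exterior of a regular fiber is simply connected.
\item The result of logarithmic transformations along regular fibers of $E(n)$ depends only on the multiplicities.
\item An orientation preserving diffeomorphism of the boundary of the fiber exterior extends over the exterior if it is fiber preserving. For $n=1$ it always extends.
\end{itemize}

Let $F$ be a torus, $D_1,\dots,D_k\subset F$ disjoint disks, and $\Sigma$ the complement of their interiors. Let $v\subset\Sigma$ be a nonseparating circle. For fixed $k$, any two such configurations are diffeomorphic.

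\begin{lemma}\label{lem:relation}
For $k\le 6$, the $n$-th power of the boundary multitwist of $\Sigma$ is a product of right handed Dehn twists along nonseparating circles $v_1,\dots,v_{12n}$ with $v_1=\dots=v_{3n}=v$.
\end{lemma}
\begin{proof}
Take a nodal plane cubic, and a smooth cubic which is tangent to one branch at the node and meets the first cubic transversely in six other points. Blowing up the base points of their pencil gives $E(1)$. The nodal cubic becomes a cycle of three rational curves, and the six points give disjoint $(-1)$-sections which all meet the same curve of this cycle. No member of the pencil has a multiple component, since the six simple base points are not collinear. Hence we can perturb the fibration, away from the sections, to a Lefschetz fibration.

The vanishing cycles of the three nodes of the cycle cut a nearby fiber into three annuli, one of which meets all six sections. They are therefore isotopic in $\Sigma$. This proves the case $k=6$, $n=1$. In general, fill in $6-k$ holes, take the $n$-th power, and bring the twists along $v$ to the front by Hurwitz moves.
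\end{proof}

Let $I$ be an interval and $s_1<\dots<s_{12n}$ interior points. Let $\E$ be obtained from $F\times I\times[0,1]$ by attaching $2$-handles $h_1,\dots,h_{12n}$ along the circles $v_j\times\{s_j\}\times\{1\}$, with framing $-1$ relative to the fibers. Then $\E$ is the exterior of a regular fiber of $E(n)$.

The surgered top face of $\E$ fibers over $I$. Its monodromy is the $n$-th power of the multitwist, and this is undone in $F$ by rotating each $D_i$ through $n$ turns. So the top face has a fiber preserving identification with $F\times I$, which is the identity on $F\times\partial I$ and has the following properties.
\begin{itemize}
\item[(E1)] It maps each $D_i\times I\times\{1\}$ to $D_i\times I$ by $n$ full twists.
\item[(E2)] The belt circles of the $h_j$ lie in $\Sigma\times I$. For $j\le 3n$ they are the circles $v\times\{s_j\}$, and the dual handles have framing $\pm1$ relative to the fibers.
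\end{itemize}
The second assertion of (E2) holds because the first $3n$ Dehn twists fix $v$. With this identification we can replace a copy of $F\times I\times[0,1]$ in any $4$-manifold by $\E$. The result is the fiber sum with $E(n)$.

\section{Construction}
In this section we define $X_{n,p,q}$ and prove Theorem~\ref{thm:model}(c).

For a knot $K\subset S^3$ and an integer $m$, let $X_n(K,m)$ be the fiber sum of $S^1\times S^3$ and $E(n)$ along the torus $S^1\times K$, framed by the $m$-framing of $K$. The exterior of the torus knot $T_{p,q}$ is Seifert fibered over the disk, with exceptional fibers of orders $p$ and $q$, and the $pq$-framed longitude is a regular fiber. Taking the product with $S^1$ gives (cf.\ \cite[Section 2]{T})
\begin{equation}\label{eq:torus}
X_n(T_{p,q},pq)=E(n)_{p,q}.
\end{equation}

\begin{theorem}[Fujii \cite{Fu}]
The Alexander polynomial of any knot is the Alexander polynomial of a knot of bridge index $3$.
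\end{theorem}

\begin{definition}
Choose a $3$-bridge knot $K_{p,q}$ with the same Alexander polynomial as $T_{p,q}$, and put $X_{n,p,q}=X_n(K_{p,q},pq)$.
\end{definition}

\begin{proposition}
If $K$ is a $3$-bridge knot, then $X_n(K,m)$ has a handle decomposition with one $0$-handle, $12n-2$ $2$-handles and one $4$-handle, for all $n\ge1$ and $m\in\mathbf Z$.
\end{proposition}
\begin{proof}
Take a diagram $\kappa\colon S^1\to S^2$ of $K$ which is divided by six points into three underpasses and three overpasses. By adding curls at a dividing point, we arrange that the writhe is $m$. Choose closed intervals $A_1,A_2,A_3$ inside the underpasses and $A_4,A_5,A_6$ inside the overpasses, whose interiors contain all preimages of crossings. Cover another circle by the interiors of two closed intervals $\Theta_-,\Theta_+$. In $F=S^1\times S^1$ put
\[
D_i=\Theta_-\times A_i\quad(i\le 3),\qquad D_i=\Theta_+\times A_i\quad(i\ge 4),
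\]
and let $v=S^1\times\{\text{a dividing point}\}$. Choose a function $\eta$ on $F$ which vanishes on $\Sigma$, is negative inside $D_1,D_2,D_3$, and is positive inside $D_4,D_5,D_6$. Consider the map
\[
F\to S^1\times S^2\times\mathbf R\subset S^1\times S^3,\qquad(\theta,u)\mapsto(\theta,\kappa(u),\eta(\theta,u)).
\]
For every $\theta$, the overpass lies strictly above the underpass at each crossing. So the map is an embedding, and linear interpolation of $\eta$ gives an isotopy to $S^1\times K$. Thicken it to $F\times I\times[0,1]$, with $I$ normal to the diagram in $S^2$ and $[0,1]$ vertical. This is the required framing.

The hypersurface $S^1\times S^2\times\{0\}$ contains $\Sigma$ and splits $S^1\times S^3$ into two copies $Q_-,Q_+$ of $S^1\times B^3$. The first three disks are properly embedded in $Q_-$, and the other three in $Q_+$. We regard $\Sigma\times I\times[0,1]$ as a layer inserted between $Q_-$ and $Q_+$, and each $D_i\times I\times[0,1]$ as a tubular neighborhood of $D_i$ in $Q_-$ or $Q_+$. Then
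\[
X_n(K,m)=Q'_-\cup h_1\cup\dots\cup h_{12n}\cup Q'_+ .
\]
By (E1), $Q'_\pm$ is obtained from $Q_\pm$ by removing the neighborhoods of the three disks and gluing them back, as $2$-handles along meridians, with new framings.

The disks in $Q_-$ are parallel to the disjoint rectangles $\Theta_-\times\kappa(A_i)\subset\partial Q_-$. Removing such a disk adds a $1$-handle, and a $2$-handle along its meridian cancels this $1$-handle whatever the framing. These changes take place near the regions of parallelism. They therefore miss the circles $v\times\{s_j\}$, and also the ball $\{\theta\}\times B^3$ for $\theta\notin\Theta_-$. Hence $Q'_-$ is the union of a $0$-handle and a $1$-handle with cocore $\{\theta\}\times B^3$. The attaching circle of $h_1$ has the form $S^1\times\{\mathrm{pt}\}$ and meets the belt sphere once. So $Q'_-\cup h_1$ is a $4$-ball. By (E2), the same argument upside down shows that $h_2\cup Q'_+$ is a $4$-ball. The other $12n-2$ handles lie between these two balls.
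\end{proof}

\section{Seiberg-Witten invariants}
In this section we prove Theorem~\ref{thm:model}(a) and (b). For $n=1$ we have $b_2^+=1$ and $b_2^-=9$. As in \cite{Y1}, the Seiberg-Witten invariant then means the small perturbation invariant, which does not depend on the metric.

Let $X$ be a simply connected closed smooth $4$-manifold, and $T\subset X$ a homologically essential torus of square zero with simply connected complement. The knot surgery $X_K$ is obtained by replacing a neighborhood of $T$ with the product of $S^1$ and the exterior of $K$, so that the longitude of $K$ is glued to the meridian of $T$. It is simply connected, and it inherits its intersection form and homology orientation from $X$.

\begin{theorem}[{Fintushel-Stern \cite[Theorem 1.5 and Section 5]{FS1}, \cite[Lecture 3]{FS2}}]\label{thm:FS}
If $b_2^+(X)>1$, then $SW_{X_K}=SW_X\cdot\Delta_K(\exp 2[T])$, where $\Delta_K$ is the symmetrized Alexander polynomial. If $X=E(1)$ and $T$ is a regular fiber, the same formula holds in each of the two chambers for the parts of the invariants supported on classes orthogonal to $[T]$.
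\end{theorem}

In \cite{FS1} the torus is assumed to lie in a cusp neighborhood. For $b_2^+>1$ we use the version in \cite{FS2}, which does not need this assumption.

\begin{proof}[Proof of Theorem~\ref{thm:model}{\normalfont(a)} and {\normalfont(b)}]
Let $O$ be the unknot. Then $X=X_n(O,pq)$ is the union of $\E$ and $T^2\times D^2$, and is the logarithmic transform $E(n)_{pq}$. The core $T$ of $T^2\times D^2$ is the multiple fiber. It is homologically essential, and its exterior $\E$ is simply connected. For any knot $K$, the manifold $X_n(K,pq)$ is a knot surgery $X_K$ along $T$.

By \eqref{eq:torus}, $E(n)_{p,q}$ and $X_{n,p,q}$ are thus knot surgeries on the same pair $(X,T)$, along knots with the same Alexander polynomial. This gives an isometry of their intersection forms, which is induced by a homeomorphism by Freedman's theorem \cite{Fr}. For $n\ge2$ it preserves the Seiberg-Witten invariants by Theorem~\ref{thm:FS}.

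For $n=1$, all orientation preserving diffeomorphisms of $\partial\E$ extend over $\E$. So $(X,T)$ is diffeomorphic to the pair of $E(1)$ and a regular fiber, and Theorem~\ref{thm:FS} shows that the invariants agree on classes orthogonal to $[T]$. In both manifolds $[T]$ is represented by the torus $S^1\times(\text{meridian})$. Hence the invariants of the other classes vanish, by the adjunction inequality \cite{KM}.
\end{proof}

\section{Handle slides and local knots}\label{sec:local}
In this section we develop the handle slides needed for Theorem~\ref{thm:elliptic}.

Consider the framed link along which some $2$-handles are attached to a connected oriented $3$-manifold. A \emph{move} is an isotopy, a handle slide, or the act of forgetting a component. A forgotten handle is simply attached later. It is carried along by isotopies, and bands can be chosen to miss it. So if moves lead to a link which cancels the $1$-handles, then these $1$-handles can be cancelled in the original handlebody, and no new handles are created. We do not keep track of the framings, which are always integers.

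A \emph{spare pair} is a framed Hopf link contained in a ball disjoint from the other components. We have two sources of spare pairs.
\begin{itemize}
\item[(S1)] Take three adjacent circles $v\times\{s_j\}$ with framing $\pm1$ relative to the fibers. Slide the first over the second, and then the second over the third. The first becomes a meridian of the second, and the second a meridian of the third. Forget the third.
\item[(S2)] Take two split $(\pm1)$-framed unknots, and slide one over the other.
\end{itemize}

A bundle of parallel strands in a thin tube can be slid like a single strand, at the cost of twisting the tube. The statements below about arcs therefore also apply to tubes, up to twisting. We describe tangles in a ball by closing the ball up to $S^3$. The added ball is a small neighborhood of a point or of an arc, and we keep all disks and bands off it. Ambient isotopies of $S^3$ can be postponed to the end, so all the slides take place in the original ball.

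A \emph{core system} of a genus $g$ handlebody is the union of the cores of the summands in some decomposition as $\natural_g\,S^1\times D^2$. A knot $J$ in a closed $3$-manifold is a \emph{$(g,1)$-knot} (cf.\ Doll \cite{D}) if there is a genus $g$ Heegaard splitting $H\cup(S\times[-1,1])\cup G$ such that $J$ lies in $S\times(-1,1)$ with one minimum and one maximum. Here $H$ is the lower handlebody and $G$ the upper one. A knot lying on a genus $g$ Heegaard surface is a $(g,1)$-knot, and a $(g,1)$-knot is also a $(g+1,1)$-knot.

\begin{lemma}\label{lem:place}
Let $S^3=H\cup G$ be a Heegaard splitting of genus $g$, and $L\subset G$ a framed link. With $g$ spare pairs, $L$ can be moved to $\psi(L)\cup R$, where $\psi\colon G\to S^3$ is an embedding whose exterior is a handlebody, and $R$ is a core system of this exterior.
\end{lemma}
\begin{proof}
By Waldhausen's theorem \cite{W}, the splitting is standard, so $H$ has a core system bounding disjoint disks $\Delta_1,\dots,\Delta_g$. Bring a spare pair next to $\Delta_i$, and slide the bundle of all strands crossing $\Delta_i$ over its first component. The second component now encircles the bundle once. Forget the first component. The effect is to insert some full twists along $\Delta_i$ and to add the component $\partial\Delta_i$.

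These twists define a diffeomorphism $\psi$ of the exterior of the cores. The exterior of $\psi(G)$ is obtained from $H$ by Dehn surgery on the cores. So it is a handlebody with core system $R=\bigcup\partial\Delta_i$.
\end{proof}

We call this operation \emph{placing handles on the cores of $H$}. Afterwards we again write $L$, $G$ and $H$ for $\psi(L)$, $\psi(G)$ and its exterior.

\begin{lemma}\label{lem:ball}
Let $R$ be a framed core system of a genus $g$ handlebody $H$. Let $J$ be a knot with one minimum and one maximum in a collar of $\partial H$ which misses $R$. Then $J$ can be slid over $R$ into the ball obtained by cutting $H$ along meridian disks dual to $R$. Its knot type in this ball is that of a $(g,1)$-knot in $S^3$.
\end{lemma}
\begin{proof}
Each of the disks meets $R$ once. Slide $J$ over $R$ along arcs in the disks, removing one intersection point at a time. This gives a knot $J'$ in the ball.

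To find its type, embed $H$ in its double. The disks double to spheres which miss $J'$, and each sphere together with its component of $R$ has a punctured $S^1\times S^2$ as a neighborhood. Integral surgery on $R$ replaces these neighborhoods by balls. Cutting along the spheres and capping off has the same effect. Hence surgery on $R$ gives $S^3$, in which $J'$ has the same type as in the ball. In this $S^3$ the knot $J'$ is isotopic to $J$. Surgery on a core system leaves a handlebody, so $\partial H$ is a Heegaard surface of this $S^3$. Thus $J$ is a $(g,1)$-knot there.
\end{proof}

Let $D^0$ be a disk in the interior of a disk $D$. To \emph{tie a knot} in the tube $D^0\times[0,1]$ is to replace its inclusion into $D\times[0,1]$ by another embedding which agrees with it near both ends. The type of the knot is the type of the core arc. In particular, twisting the tube counts as tying an unknot.

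\begin{lemma}\label{lem:split}
Take two vertical arcs in a tube, and tie a $(g,1)$-knot in the tube. With $g+1$ spare pairs, the resulting tangle can be moved to the two vertical arcs with a local $(g+1,1)$-knot in each.
\end{lemma}
\begin{proof}
Close up the tangle with the mirror image of the vertical tangle. We obtain a $(g,1)$-knot $J$ and a longitude $J'$, with some framing, on the boundary of a tubular neighborhood of $J$. The added ball is a neighborhood of a radial arc $\nu$ from $J$ to $J'$, which we place at the minimum of $J$.

Cut $S^3$ along a level surface between the minimum and the maximum. Let $H$ be the lower part with the tubular neighborhood of $J$ removed. Then $\partial H$ is a Heegaard surface of genus $g+1$. The lower arc of $J'$ lies on $\partial H$. Move all the twisting of $J'$ to this arc, and push the upper arc down to the level surface along a bridge disk of $J$. Now $J'$ lies on $\partial H$. Push it into a thin collar inside $H$, so that $\nu$ crosses $\partial H$ once.

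Place handles on the cores of $H$, applying Lemma~\ref{lem:place} to the complement of the collar. After this, $J$ is still isotopic to a curve on $\partial H$, so it is a $(g+1,1)$-knot. Apply Lemma~\ref{lem:ball} to $J'$, with disks missing $\nu$. It becomes a $(g+1,1)$-knot in a ball which misses $J$ and whose boundary crosses $\nu$ once. Outside the neighborhood of $\nu$, this sphere is a disk separating the two arcs. It has the same boundary as a disk separating the two vertical arcs. Hence the new tangle is the vertical tangle with a local knot in each arc.
\end{proof}

If we used only Lemma~\ref{lem:split}, local knots would pile up, and their genera could double at each round. The next lemma prevents this by stacking two Heegaard splittings on top of each other.

\begin{lemma}\label{lem:merge}
With $3g$ spare pairs, an arc with two local $(g,1)$-knots can be moved to an arc with one local $(g,1)$-knot.
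\end{lemma}
\begin{proof}
Close up the arc to $J=J_1\#J_2$ in $S^3\#S^3$. Let $H_i\cup(S\times[-1,1])\cup G_i$ be the splitting for $J_i$. Place handles on the cores of $G_1$, of $H_2$ and of $H_1$, in this order. This uses $3g$ spare pairs. The knots $J_i$ may change, but they keep their positions in the collars. We now have framed core systems $\{a_j\}$ of $G_1$, $\{b_j\}$ of $H_2$, and $R$ of $H_1$.

Write $G_1$ as a ball $B_1$ with $g$ one-handles, so that $a_j$ runs along the core of the $j$-th one-handle and crosses $B_1$ in an arc. Raise the maximum of $J_1$ slightly into $B_1$. The resulting $g+1$ arcs in $B_1$ are parallel to disjoint arcs on $\partial B_1$. Choose $B_2\subset H_2$ in the same way, using the $b_j$ and the minimum of $J_2$. Push the $a_j$ and $b_j$ out of the balls, across the arcs on the boundaries.

We may form the connected sum by removing $B_1$ and $B_2$. Its gluing map is only determined up to isotopy relative to the two points of $J$. So we may choose it to match the arcs of $a_j$ and $b_j$ on the spheres, and the feet of the one-handles at their ends. The matched arcs give bands joining $a_j$ to $b_j$. Slide $a_j$ over $b_j$ along these bands, and forget $b_j$. We obtain framed circles $c_j$. The $j$-th one-handles of $G_1$ and $H_2$ join to form a solid torus with core $c_j$.

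Let $M$ be the result of surgery on $c_1,\dots,c_g$. The exterior of the solid tori consists of
\[
H_1\cup(S\times[-1,1])\qquad\text{and}\qquad(S\times[-1,1])\cup G_2,
\]
glued along a sphere with $2g$ holes. The rest of the boundary of each piece consists of $g$ annuli. The two $j$-th annuli form the boundary of the $j$-th solid torus, and their cores are meridians of $c_j$. The surgery is integral, so these cores are longitudes of the new solid torus. The new solid torus is therefore a product region between the two annuli. It follows that $M$ is obtained by gluing the two displayed pieces along their whole boundaries. The knot $J$ has only a minimum in the first collar and only a maximum in the second. Thus it is a $(g,1)$-knot in $M$, with lower handlebody $H_1$.

Apply Lemma~\ref{lem:ball} in $M$ to the union of $H_1$ and the collars, with the core system $R$. It moves $J$ into a ball of $M$, where it has the type of a $(g,1)$-knot in $S^3$. Shrink this ball by an isotopy of $M$ until it misses the surgery solid tori. In the original diagram, isotopies of $M$ are realized by isotopies and slides over the $c_j$. Finally forget $R$ and the $c_j$.
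\end{proof}

Let $H$ be a handlebody in our $3$-manifold, and $H^0$ the complement of a collar of $\partial H$. A \emph{disk system} is a set of disjoint meridian disks cutting $H$ into a ball. A \emph{disk slide} replaces one disk by its band sum with another. Any two disk systems are related by disk slides and isotopies \cite{Si}. A product neighborhood of a meridian disk meets $H^0$ in a tube. For a disk system $\D$, we call an embedding $H^0\to H$ \emph{$(\D,g)$-knotted} if it is obtained from the inclusion by tying a $(g,1)$-knot in each of these tubes.

\begin{proposition}\label{prop:slides}
Suppose that a framed link meets $H$ only in a component $e(\lambda)$, where $\lambda\subset H^0$ and $e$ is $(\D,0)$-knotted. Let $\D'$ be obtained from $\D$ by at most $r$ disk slides. With $2r(r+1)$ spare pairs, we can move $e(\lambda)$ to $e'(\lambda)$ for some $(\D',r)$-knotted embedding $e'$, leaving the other components unchanged.
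\end{proposition}
\begin{proof}
We show that, for a single disk slide, $4(g+1)$ spare pairs suffice to pass from a $(\D,g)$-knotted embedding $e$ to a $(\D',g+1)$-knotted one. Summing over $g=0,\dots,r-1$ then gives the claim.

Suppose that $P\in\D$ is replaced by its band sum $P''$ with $P'\in\D$. The disks $P,P',P''$ cut off a ball in which $H^0$ is a thickened trivalent vertex. We take the product neighborhoods outside this ball. Let $\iota\colon H^0\to H^0$ be the embedding which pushes the vertex along the edge dual to $P$, through the tube at $P$. Then $\iota(H^0)$ meets this tube in two thinner vertical tubes, which belong to the edges dual to $P'$ and $P''$.

Since $\iota$ is isotopic to the identity, $e$ is isotopic to $e\circ\iota$. Near $P$, the latter is in the situation of Lemma~\ref{lem:split}. With $g+1$ spare pairs, we make the two thin tubes vertical except for a local $(g+1,1)$-knot in each. Now undo $\iota$ by an ambient isotopy, carrying these local knots along their edges to $P'$ and $P''$. There remain no knot at $P$, one knot at $P''$, and two consecutive knots at $P'$. Lemma~\ref{lem:merge} merges the last two with $3(g+1)$ spare pairs.
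\end{proof}

\section{Handle decompositions of elliptic surfaces}
In this section we prove Theorem~\ref{thm:elliptic}.

Let $T^3=(\mathbf R/\mathbf Z)^3$ have coordinates $(x,y,z)$ and homology basis $e_x,e_y,e_z$. The \emph{degree} of a class is its $e_x$-coefficient. Put $F=\{x=3/4\}$, and let $F\times I$ be a thin neighborhood of $F$. In $T^3\times[0,1]$, replace $F\times I\times[0,1]$ by $\E$. Then glue copies $N_-$ and $N_+$ of $T^2\times D^2$ to the lower and the upper boundary. If their meridians have degrees $p$ and $q$, the result is $E(n)_{p,q}$.

Choose a meridian $\lambda_\pm\subset T^3$ of $N_\pm$. Let $h_\pm$ be a neighborhood of its meridian disk, and $V_\pm$ the rest of $N_\pm$. Then $V_\pm$ is a $0$-handle with two $1$-handles, and
\[
E(n)_{p,q}=V_-\cup h_-\cup h_1\cup\dots\cup h_{12n}\cup h_+\cup V_+ .
\]
Here $h_-$ is a $2$-handle with belt circle $\lambda_-$, and $h_+$ is a $2$-handle attached along $\lambda_+$. The boundary $\partial V_\pm$ contains the exterior of $\lambda_\pm$ in $T^3$. Let $\pi_\pm\colon T^3\to T^2$ be the projection along the meridians. Any two circles in $T^2$ which cross only at $\pi_\pm(\lambda_\pm)$ determine a choice of the $1$-handles of $V_\pm$. Their belt spheres meet the exterior of $\lambda_\pm$ in the preimages of these circles.

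Let $\Gamma_+$ and $\Gamma_-$ be the unions of the three coordinate circles through $(0,0,0)$ and through $(\frac12,\frac12,\frac12)$, and let $H_\pm$ be thin regular neighborhoods. The tori $\{x=\frac34\}$, $\{y=\frac34\}$ and $\{z=\frac34\}$ meet $H_\pm$ in a disk system $\D_\pm$. Put $v=\{x=y=\frac34\}$.

We prepare the following lemma. Its proof adapts the short words for unipotent elements of $SL_3(\mathbf Z)$ found by Lubotzky-Mozes-Raghunathan \cite{LMR}; see Riley \cite{R} for their use in the Euclidean algorithm.

\begin{lemma}\label{lem:word}
There is an absolute constant $C_0$ such that, for all coprime integers $0<p_0<q$, some diffeomorphism $f$ of $T^3$ has the following properties.\\
$(1)$ $f$ preserves $H_+$, $H_-$ and $v$.\\
$(2)$ The degrees of $f_*e_x$ and $f_*e_y$ are $p_0$ and $q$.\\
$(3)$ $f(\D_\pm)$ is obtained from $\D_\pm$ by at most $C_0\log q$ disk slides.
\end{lemma}
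\begin{proof}
We first define three diffeomorphisms $\rho,\sigma,\varphi$ preserving $H_+$ and $H_-$. Let $U=\{x\notin(\frac58,\frac78)\}$, which misses $v$.

Put $\rho(x,y,z)=(y,x,-z)$. It preserves $v$.

To define $\sigma$, start with the twist along the torus $\{x=\frac14\}$ in the $y$-direction. It changes the $x$-edges of $\Gamma_+$ and $\Gamma_-$ inside the annuli $\{z=0,\ 0\le x\le\frac38\}$ and $\{z=\frac12,\ \frac18\le x\le\frac12\}$. Each change is undone by sliding an end of the edge once around the $y$-circle of its graph. So isotopies supported near these disjoint annuli return $H_\pm$ to their places. The resulting diffeomorphism $\sigma$ is supported in $U$. It sends $e_x$ to $e_x+e_y$ and fixes $e_y,e_z$.

To define $\varphi$, isotope $H_\pm$ inside $U$ so that $H_+$ consists of a tube around its $x$-circle and a thickened punctured torus at $x=0$, with a small puncture around $(y,z)=(\frac12,\frac12)$. Treat $H_-$ similarly. Take a diffeomorphism of the $(y,z)$-torus which is the identity near $(0,0)$ and $(\frac12,\frac12)$ and induces $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ in the basis $e_y,e_z$. Its product with the identity of the $x$-circle preserves the new handlebodies. Conjugating back gives $\varphi$, which preserves $H_\pm$ and $U$.

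The $e_y$-coefficients $\alpha_j=1,2,5,13,\dots$ of $A^je_y$ satisfy $2\alpha_j\le\alpha_{j+1}\le3\alpha_j$. So every integer $k\ge1$ can be written as $\sum_{j=0}^m\epsilon_j\alpha_j$ with $\epsilon_j\in\{0,1,2\}$ and $m\le\log_2k$. Put
\[
u_k=\prod_{j=0}^m(\varphi^j\sigma\varphi^{-j})^{\epsilon_j}
=\sigma^{\epsilon_0}\varphi\,\sigma^{\epsilon_1}\varphi\cdots\varphi\,\sigma^{\epsilon_m}\varphi^{-m}.
\]
This word has length at most $4\log_2k+2$. The diffeomorphism $u_k$ is supported in $U$, so $u_k$ and $\rho u_k\rho$ satisfy (1). Both fix $e_z$. Modulo $e_z$, the first adds $ke_y$ to $e_x$ and the second adds $ke_x$ to $e_y$.

For a product $f$ of such maps, let $(d_x,d_y)$ be the degrees of $f_*e_x$ and $f_*e_y$. Composing on the right with $u_k$ or $\rho u_k\rho$ changes this pair to $(d_x+kd_y,d_y)$ or $(d_x,d_y+kd_x)$. The Euclidean algorithm, run backwards, leads from $(1,0)$ to $(p_0,q)$ in at most $2\log_2q+2$ such steps, and the product of the numbers $k$ is at most $q$. Thus some $f$ satisfying (1) and (2) is a word of length at most $12\log_2q+8$ in $\rho,\sigma,\varphi^{\pm1}$. Each of these four maps changes $\D_\pm$ by a fixed number of disk slides. The number of slides needed to join two disk systems is invariant under diffeomorphisms, so (3) follows.
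\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}{\normalfont(1)}]
Write $p=p_0+kq$ with $0<p_0<q$, and take $f$ from Lemma~\ref{lem:word}. We may assume that $f$ also preserves $H^0_\pm$. Put $r=\lfloor C_0\log q\rfloor$ and $\mu=2r(r+1)$. We prove the claim under the assumption $n+l\ge6\mu+1$, which follows from $n+l\ge C(\log q)^2$ for a suitable absolute constant $C$.

Build $\E$ from the two disks $F\cap H_\pm$ and the circle $v$. Let $\chi\colon\mathbf R/\mathbf Z\to\mathbf R/\mathbf Z$ have degree one and vanish outside a small neighborhood of $\frac12$. Glue $N_\pm$ so that
\[
\pi_+\circ f(x,y,z)=(x,z),\qquad\pi_-\circ f(x,y,z)=(y-k\chi(x),z),
\]
and choose the meridians
\[
\lambda_+=f(\{x=z=0\}),\qquad\lambda_-=f(\{y=\tfrac12+k\chi(x),\ z=\tfrac12\}).
\]
Their degrees are $q$ and $p$. If the support of $\chi$ is small enough, then $\lambda_\pm\subset H^0_\pm$. For the blow-ups, add $l$ handles along split $(-1)$-framed unknots.

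The handlebodies $H_+$ and $H_-$ are disjoint from each other and from the attaching circles of $h_1,\dots,h_{12n}$. So all the $2$-handles can be attached to $V_-$ at the same time, and all their duals can be attached to $V_+$ at the same time. By (E1), the attaching circle of $h_+$ in $\partial V_-$ is the image of $\lambda_+$ under a $(\D_+,0)$-knotted embedding. Likewise, the attaching circle of the dual of $h_-$ in $\partial V_+$ is the image of $\lambda_-$ under a $(\D_-,0)$-knotted embedding.

We form two disjoint submanifolds. Let $Z_-$ consist of $V_-$, the handle $h_+$, one of $h_1,\dots,h_{3n}$, and enough further handles to produce $\mu$ spare pairs. Let $Z_+$ consist of $V_+$, the dual of $h_-$, and the duals of a second such collection of handles. This is possible because $n\ge2\mu+1$ or $l\ge4\mu$. In the first case $3n\ge2(3\mu+1)$, and we use (S1) and (E2). In the second case we use (S2). Only $2$-handles lie between $Z_-$ and $Z_+$, so it suffices to cancel the $1$-handles inside each $Z_\pm$.

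In $Z_-$, apply Proposition~\ref{prop:slides} to $H_+\subset\partial V_-$ and the disk system $f(\D_+)$. The attaching circle of $h_+$ then differs from $\lambda_+$ only near the disks $f(\D_+)$. Pull everything back by $f$. We can choose the $1$-handles so that their belt spheres correspond to the tori
\[
\{y=\tfrac12+k\chi(x)\}\qquad\text{and}\qquad\{z=\tfrac12\}.
\]
The circle $\{x=z=0\}$ meets the first torus once and misses the second. It has been changed only near $(0,\frac34,0)$, away from both tori. The circle $v$ misses the first torus and meets the second once. So $h_+$ and the handle along $v$ cancel the two $1$-handles of $Z_-$.

In $Z_+$, apply Proposition~\ref{prop:slides} to $H_-\subset\partial V_+$ and $f(\D_-)$, and again pull back by $f$. Now the belt spheres correspond to $\{x=0\}$ and $\{z=0\}$. The circle $f^{-1}(\lambda_-)$ meets the first torus once and misses the second. It has been changed only near $(\frac34,\frac12,\frac12)$ and $(\frac12,\frac34,\frac12)$, away from both tori. The circle $v$ misses the first torus and meets the second once. So the two $1$-handles of $Z_+$ cancel as well. These are the $3$-handles of $E(n)_{p,q}\#l\CPb$.
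\end{proof}

For Theorem~\ref{thm:elliptic}(2), we use more sections and a single application of Lemma~\ref{lem:split}.

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}{\normalfont(2)}]
Write $q=2d$ and $p=jq\pm1$, where $d=5$ or $6$. Let $w\colon\mathbf R/\mathbf Z\to\{z=0\}$ be a simple closed curve of class $de_x+e_y$ with $w(0)=(0,0,0)$, which crosses $F\times I$ in $d$ segments parallel to the $x$-axis. A thin tubular neighborhood $W$ of $w$ meets $F$ in $d\le6$ disks. Build $\E$ from these disks, with $n=1$. This time we identify $\Sigma$ so that the fourth vanishing cycle $v_4$ is the circle $\{z=\frac12\}$ in $F$.

For small $\varepsilon>0$, let $\lambda_+$ consist of the arc
\[
u\mapsto w(u)+(0,0,\varepsilon(u-1))\qquad(0\le u\le2)
\]
in $W$ and the segment $\{(0,0,z)\mid\varepsilon\le z\le1-\varepsilon\}$. This circle is a graph over the $z$-circle, so it is isotopic to a linear circle of class $qe_x+2e_y+e_z$. Glue $N_+$ with meridian $\lambda_+$, and glue $N_-$ linearly with meridian $pe_x+je_z$. The result is $E(1)_{p,q}$.

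We work in $T^3=\partial N_-$. By (E1), the attaching circle of $h_+$ is obtained from $\lambda_+$ by twisting the two parallel strands in $W$ at the $d$ disks. Gather the twists in one ball, by an isotopy in $W$ which avoids $w(0)$. By (S1), the handles $h_1,h_2,h_3$ give a spare pair. Lemma~\ref{lem:split} with $g=0$ now moves the attaching circle to $\lambda_+$ with two local knots.

The projection to the $(x,z)$-torus embeds $\lambda_+$, and sends the attaching circle of $h_4$ to a point off its image. Straighten the image by an isotopy of this torus, and then straighten the $y$-coordinate. In this way the attaching circles of $h_+$ and $h_4$ become linear, apart from two small local knots. Their classes $qe_x+2e_y+e_z$ and $e_y$ form a basis of $H_1(T^3;\mathbf Z)$ together with $pe_x+je_z$, since $p-jq=\pm1$. So $\pi_-$ maps the two linear circles to circles crossing once. Choose the $1$-handles of $N_-$ using parallel copies of these two circles which miss the images of the local knots. Then $h_+$ and $h_4$ cancel both $1$-handles.
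\end{proof}

\section{Further remarks}\label{sec:remarks}
We end with the limits of these results.

\begin{remark}
We do not know in general whether $X_{n,p,q}$ is diffeomorphic to $E(n)_{p,q}$, or whether it depends on the choice of $K_{p,q}$. The knot $K_{p,q}$ need not be fibered, and we do not claim that $X_{n,p,q}$ is symplectic.
\end{remark}

\begin{remark}
We have not tried to optimize $C$, and Theorem~\ref{thm:elliptic}(1) is a statement about large $n+l$. The square in $(\log q)^2$ appears because Lemma~\ref{lem:split} raises the genus by one at each round. Even without this loss, every round would use new handles. So, for fixed $n$, our argument reaches only finitely many values of $\min\{p,q\}$, and it leaves the following problem open.
\end{remark}

\begin{problem}
Is there an $n$ such that $E(n)_{p,q}$ has a handle decomposition without $1$- and $3$-handles for all coprime $p$ and $q$? Does $n=1$ have this property?
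\end{problem}

\begin{thebibliography}{99}
\bibitem{A} S. Akbulut, \emph{The Dolgachev surface. Disproving the Harer-Kas-Kirby conjecture}, Comment. Math. Helv. 87 (2012), 187--241.
\bibitem{D} H. Doll, \emph{A generalized bridge number for links in $3$-manifolds}, Math. Ann. 294 (1992), 701--717.
\bibitem{FS1} R. Fintushel and R. J. Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. 134 (1998), 363--400.
\bibitem{FS2} R. Fintushel and R. J. Stern, \emph{Six lectures on four $4$-manifolds}, in Low dimensional topology, IAS/Park City Math. Ser. 15, Amer. Math. Soc., 2009, 265--315.
\bibitem{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.
\bibitem{Fu} H. Fujii, \emph{Geometric indices and the Alexander polynomial of a knot}, Proc. Amer. Math. Soc. 124 (1996), 2923--2933.
\bibitem{G} R. E. Gompf, \emph{Nuclei of elliptic surfaces}, Topology 30 (1991), 479--511.
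\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.
\bibitem{HKK} J. Harer, A. Kas and R. Kirby, \emph{Handlebody decompositions of complex surfaces}, Mem. Amer. Math. Soc. 62 (1986), no. 350.
\bibitem{Ki} R. Kirby, \emph{Problems in low-dimensional topology}, in Geometric topology, AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997, 35--473.
\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994), 797--808.
\bibitem{Ku} D. Kusuda, \emph{On elliptic surfaces which have no $1$-handles}, arXiv:2410.16900.
\bibitem{LY} J. A. Lee and K.-H. Yun, \emph{Knot surgery $4$-manifolds $E(n)_K$ without $1$- and $3$-handles}, arXiv:2601.11211.
\bibitem{LMR} A. Lubotzky, S. Mozes and M. S. Raghunathan, \emph{Cyclic subgroups of exponential growth and metrics on discrete groups}, C. R. Acad. Sci. Paris S\'er. I Math. 317 (1993), 735--740.
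\bibitem{MY} N. Monden and R. Yabuguchi, \emph{Knot surgered elliptic surfaces for a $(2,2h+1)$-torus knot}, arXiv:2503.06102.
\bibitem{R} T. R. Riley, \emph{Navigating in the Cayley graphs of $SL_N(\mathbf Z)$ and $SL_N(\mathbf F_p)$}, Geom. Dedicata 113 (2005), 215--229.
\bibitem{Si} J. Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933), 88--111.
\bibitem{T} M. Tange, \emph{Exotic elliptic surfaces without $1$-handles}, arXiv:2501.03935.
\bibitem{W} F. Waldhausen, \emph{Heegaard-Zerlegungen der $3$-Sph\"are}, Topology 7 (1968), 195--203.
\bibitem{Y1} K. Yasui, \emph{Exotic rational elliptic surfaces without $1$-handles}, Algebr. Geom. Topol. 8 (2008), 971--996; arXiv:0705.1143.
\bibitem{Y2} K. Yasui, \emph{Elliptic surfaces without $1$-handles}, J. Topol. 1 (2008), 857--878.
\end{thebibliography}

\end{document}
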